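\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Marstrand's theorem in negatively curved space]
{Negative results for Marstrand's projection theorem and related lower bounds on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In 1954 Marstrand \cite{Mar} determined the size of a typical orthogonal projection of a planar set. He showed that if $E\subset\R^2$ is a Borel set and $\pi_\theta(x)=x\cdot\theta$, then for almost every unit vector $\theta$
\begin{equation}\label{M1}
\dim \pi_\theta(E)=\min\{1,\dim E\},
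\end{equation}
and
\begin{equation}\label{M2}
|\pi_\theta(E)|>0\quad\text{if }\ \dim E>1.
\end{equation}
Here $\dim$ is Hausdorff dimension and $|\cdot|$ is Lebesgue measure. Kaufman \cite{K} found a short proof using energy integrals, and Mattila \cite{Mat1} extended the theorem to $\R^n$. Kaufman's argument does not need the maps to be linear. It only requires that they satisfy a transversality condition in $\theta$, and families of this kind were studied in general by Peres and Schlag \cite{PS}.

The statement makes sense on any Cartan--Hadamard manifold $M^n$, that is, on any complete simply connected Riemannian manifold of nonpositive sectional curvature. Fix a base point $p$ and, for $\theta$ in the unit sphere $S_pM$, put $\gamma_\theta(t)=\exp_p(t\theta)$. Each $x\in M^n$ has a unique closest point on $\gamma_\theta$, and we define $\pi_\theta(x)\in\R$ by
\begin{equation}\label{proj}
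\dist\bigl(x,\gamma_\theta(\pi_\theta(x))\bigr)=\min_{t\in\R}\dist(x,\gamma_\theta(t)).
\end{equation}

For $n=2$, Roma\~na Ibarra \cite{R} proved that \eqref{M2} holds for almost every $\theta$. (See also Moreira, Roma\~na Ibarra and Silva \cite{MRS}.) Balogh and Iseli obtained \eqref{M1} and \eqref{M2} in the hyperbolic plane \cite{BI1} and then in real hyperbolic space of any dimension \cite{BI2}. In \cite{BI1} they raised the problem of extending the projection theorems to Cartan--Hadamard manifolds, and they observed that the usual comparison theorems are too weak to give transversality.

We shall show that the theorem is false in this generality for every $n\ge3$. We construct a smooth metric on $\R^n$, with curvature between two negative constants, in which a smooth $(n-2)$-dimensional disc projects to a single point on each geodesic in an open set of geodesics through $p$. Thus \eqref{M1} can fail on an open set of directions when $n\ge3$, and so can \eqref{M2} when $n\ge4$.

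No set of larger dimension can collapse in this way. We shall prove that on every Cartan--Hadamard manifold, and for every $p$,
\begin{equation}\label{lower}
\dim\pi_\theta(E)\ge\min\{1,\ \dim E-(n-2)\}
\end{equation}
for almost every $\theta$, and that $|\pi_\theta(E)|>0$ for almost every $\theta$ if $\dim E>n-1$. We shall also see that a counterexample needs a special base point and a metric which is not analytic. For a given $E$, both \eqref{M1} and \eqref{M2} hold almost everywhere on $S_pM$ unless $p$ lies in a set of dimension at most $n-1$. If the metric is real analytic, they do so for every $p$. We do not know whether \eqref{lower} can be improved when $n-2<\dim E<n-1$, nor whether \eqref{M2} can fail when $n-2<\dim E\le n-1$. In particular, we do not decide whether \eqref{M2} holds at every base point when $n=3$.

The counterexample starts from an explicit cometric for which Hamilton's equations can be solved by using conserved momenta. This method of producing degenerate families of geodesics was used by Minicozzi and Sogge \cite{MS} for Nikodym sets. Our cometric reduces to a repulsive planar oscillator with rates in the ratio $2:1$, a classical superintegrable system (see \cite{F}). Because of this ratio, all geodesics from a certain submanifold of codimension two reach a certain hypersurface at right angles to one vector field $N$. We then modify the metric elsewhere, keeping the curvature negative, so that the geodesics tangent to $N$ issue from a single point. The positive results follow from Kaufman's argument and a Jacobi field computation which measures how much transversality is always present.

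\section{Negative results for projections when $n\ge3$}

Let us first record some standard facts. On a Cartan--Hadamard manifold $\exp_q$ is a diffeomorphism for each $q$, and geodesic segments depend continuously on their endpoints. The function $\frac12\dist(\cdot,x)^2$ is smooth, its gradient at $q$ is $-\exp_q^{-1}x$, and its Hessian is bounded below by the metric. Hence $t=\pi_\theta(x)$ is the unique solution of
\begin{equation}\label{foot}
\bigl\langle \exp_{\gamma_\theta(t)}^{-1}x,\ \gamma_\theta'(t)\bigr\rangle=0.
\end{equation}
By the implicit function theorem it is a smooth function of $(p,\theta,x)$, and it is real analytic if the metric is.

Our main negative result is the following.

\begin{theorem}\label{neg}
Let $n\ge3$. There exist a complete $C^\infty$ metric on $M=\R^n$ whose sectional curvatures lie between two negative constants, a point $p$, a nonempty open set $\Theta\subset S_pM$, and a smoothly embedded closed $(n-2)$-dimensional disc $E$, such that $\pi_\theta(E)$ is a single point for every $\theta\in\Theta$.
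\end{theorem}

In this section we describe the metric near the geodesics which join $E$ to its projections. The rest of the manifold is built in the next section.

Write points of $\R^n$ as $(x',z)$, with $x'=(x_1,x_2)$ and $z\in\R^{n-2}$. For $\e\ge0$ set
$$
Q=4x_1^2+x_2^2,\qquad g_B=(1+\e Q)(dx_1^2+dx_2^2),\qquad h=(1+|z|^2)\,|dz|^2.
$$
On the region where $Q<1$ we consider the warped product
\begin{equation}\label{g0}
g_0=g_B+f^2h,\qquad f=\Bigl(\frac{1+\e Q}{1-Q}\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{model}
Let $\e>0$ and $a>0$. Suppose that a geodesic segment of $g_0$ starts at a point with $x'=(-a,0)$ and ends at a point with $x'=(a,b)$. Then at its endpoint it is orthogonal to $b\,\partial_1-2a\,\partial_2$.
\end{lemma}

\begin{proof}
The cometric has symbol
$$
P=\frac{\xi_1^2+\xi_2^2+(1-Q)|\zeta|_h^2}{1+\e Q}.
$$
On the set where $P=1$, the Hamilton field of $P$ is a positive multiple of that of
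$$
\tfrac12(1+\e Q)(P-1)=\tfrac12\bigl(\xi_1^2+\xi_2^2+(1-Q)|\zeta|_h^2-1-\e Q\bigr).
$$
We may therefore parameterize the segment, for $0\le t\le T$, by the flow of this second function. The quantity $|\zeta|_h^2$ is conserved. If $\omega=(|\zeta|_h^2+\e)^{1/2}$, Hamilton's equations give
$$
\ddot x_1=4\omega^2x_1,\qquad \ddot x_2=\omega^2x_2.
$$
The boundary conditions force
$$
x_1(t)=a\,\frac{\sinh(\omega(2t-T))}{\sinh(\omega T)},\qquad
x_2(t)=b\,\frac{\sinh(\omega t)}{\sinh(\omega T)},
$$
and so
$$
(\dot x_1(T),\dot x_2(T))=\omega\coth(\omega T)\,(2a,b).
$$
This proves the lemma, since $g_B$ is conformal to the Euclidean metric and the $x'$ and $z$ directions are orthogonal.
\end{proof}

Note that the conclusion does not depend on the $z$ coordinates of the endpoints. We shall use it with $a=1/3$. Put
$$
o=(-\tfrac13,0),\qquad q=(\tfrac13,\tfrac23),\qquad \Gamma=\{x_1=\tfrac13\},\qquad B=\{|x'|<3\}.
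$$
For the rest of this section all geometric quantities refer to $g_B$. Along $\Gamma$ let $N$ be the unit vector in the direction of $x_2\partial_1-\frac23\partial_2$. It is transverse to $\Gamma$ at $q$. The method of characteristics therefore gives a smooth function $r(x')$ near $q$ with
\begin{equation}\label{eik}
|\nabla r|=1,\qquad \nabla r=N\ \text{ on }\Gamma,\qquad r(q)=0.
\end{equation}
Let $e$ be a unit vector at $q$ orthogonal to $N$, and define
\begin{equation}\label{lk}
\lambda=\Hess r(e,e),\qquad \kappa=(Nf/f)(q).
\end{equation}
Finally, let $\gamma$ be the geodesic with $\gamma(0)=q$ and $\gamma'(0)=N$, and let $j$ solve
\begin{equation}\label{j}
j''+K_B(\gamma(t))\,j=0,\qquad j(0)=1,\quad j'(0)=\lambda,
\end{equation}
where $K_B$ is the curvature of $g_B$.

All of this can be computed when $\e=0$. At $q$ we then have $Q=8/9$ and $N=(1,-1)/\sqrt2$, and we may take $e=(1,1)/\sqrt2$. Differentiating $\nabla r=N$ along $\Gamma$ gives $\lambda/\sqrt2=\langle\partial_2N,e\rangle=3/4$. Also $\kappa=NQ/(2(1-Q))=3\sqrt2$. Thus $j(t)=1+\lambda t$ has a simple zero at $t=-\ell$, where
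$$
\ell=2\sqrt2/3,\qquad \gamma(-\ell)=(-\tfrac13,\tfrac43),\qquad \kappa\ell=4.
$$
The segment from $o$ to $q$ lies in $\{Q\le8/9\}$ and is perpendicular to $\gamma$, and $f=(1-Q)^{-1/2}$ has positive definite Hessian.

On $\overline B$ we have $K_B=-5\e+O(\e^2)$. By continuity we can therefore fix $\e>0$ so small that the following hold.
\begin{itemize}
\item[(a)] On $\overline B$, $K_B<0$ and $\Hess|x'|^2$ is positive definite.
\item[(b)] $\Hess f$ is positive definite on $\{Q\le19/20\}$.
\item[(c)] $j(-\ell)=0$ for some $\ell>0$ with $\kappa\ell>1$.
\item[(d)] A geodesic segment $\sigma\subset\{Q<19/20\}$ joins $o$ to $q$. The segment $\gamma([-\ell,0])$ lies in $\{|x'|<2\}$ and meets $\sigma$ only at $q$.
\end{itemize}
From now on we identify $B$ with $B\times\{0\}$ and regard $r$ as a function of $(x',z)$ which does not depend on $z$. Our base point will be $p=\gamma(-\ell)$.

\section{Construction of the manifold}

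We must change $g_0$ away from $\sigma$ so that the gradient lines of $r$ come from $p$. We shall first arrange this infinitesimally along $\gamma$, then make the metric complete, and finally correct the higher order terms.

For a continuous function $\alpha\ge0$ on $[-\ell,0]$, let $k$ solve
$$
k''=\alpha k,\qquad k(-\ell)=0,\quad k'(-\ell)=1,
$$
and put $U(\alpha)=k'(0)/k(0)$. By Gronwall's inequality, $U$ is continuous with respect to the $L^1$ norm. For a constant $\tau>0$ we have $U(\tau)=\sqrt\tau\coth(\sqrt\tau\,\ell)$, which takes every value in $(1/\ell,\infty)$. By (c) we can choose $\tau_1,\tau_2>0$ with $U(\tau_1)<\kappa<U(\tau_2)$.

Let $\chi\in C_0^\infty(\{Q<19/20\})$ satisfy $0\le\chi\le1$ and equal one near $\sigma$. By (b), the symmetric tensors
$$
A_\tau=\chi f^{-1}\Hess f+(1-\chi)\,\tau g_B,\qquad \tau>0,
$$
are positive definite on $B$. By (d), as the support of $\chi$ shrinks to $\sigma$, $A_{\tau_i}(\gamma',\gamma')$ tends to $\tau_i$ in $L^1([-\ell,0])$ for $i=1,2$. If we fix $\chi$ with small enough support and apply the intermediate value theorem in $\tau$, we obtain a positive definite tensor $A=A_\tau$ such that
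\begin{equation}\label{A}
A=f^{-1}\Hess f\ \text{ near }\sigma,\qquad U\bigl(A(\gamma',\gamma')\bigr)=\kappa.
\end{equation}

Choose a smooth positive function $F$ on $B$ which equals $f$ on $\{Q\le19/20\}$, and set
\begin{equation}\label{g1}
g_1=g_B+|z|^2C+F^2h,\qquad C=F^2A-F\Hess F.
\end{equation}
This is a Riemannian metric near $B$, and it equals $g_0$ near $\sigma$. The surface $B$ is totally geodesic, because it is the fixed set of the isometry $z\mapsto-z$.

\begin{lemma}\label{curv}
The sectional curvatures of $g_1$ are negative at every point of $B$. Along $\gamma$, the operator $R(\cdot,\gamma')\gamma'$ is multiplication by $K_B$ on the normal to $\gamma$ in $B$, and by $-A(\gamma',\gamma')$ on the normal space of $B$.
\end{lemma}

\begin{proof}
Let $X,Y$ be tangent to $B$ and $Z,Z'$ normal to it. Consider first the warped product $g_B+F^2h$. By the formulas of Bishop and O'Neill \cite{BO}, its curvature tensor at $z=0$ has three parts. Planes tangent to $B$ have curvature $K_B$. Planes normal to $B$, which occur if $n\ge4$, have curvature $-(2+|\nabla F|^2)/F^2$, since $h$ has curvature $-2$ at the origin. The mixed part is
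$$
\langle R(X,Z)Z',Y\rangle=-F^{-1}\Hess F(X,Y)\,\langle Z,Z'\rangle .
$$

The additional term $|z|^2C$ vanishes on $B$ together with its first derivatives. It therefore affects the curvature there only through the terms which are linear in the second derivatives of the metric. Its only nonzero second derivatives on $B$ are $\partial_{z_i}^2(|z|^2C)=2C$. Consequently only the mixed part changes, and it changes by $-F^{-2}C(X,Y)\langle Z,Z'\rangle$. For $g_1$ we thus have
$$
\langle R(X,Z)Z',Y\rangle=-A(X,Y)\,\langle Z,Z'\rangle .
$$
This gives the second assertion. For the first, take an orthonormal basis in which $e_1,e_2$ are tangent to $B$ and diagonalize $A$. The curvature operator is diagonal in the basis $e_i\wedge e_j$, and each of these planes has negative curvature. Every sectional curvature is a convex combination of theirs.
\end{proof}

Next we make the metric complete by a conformal change.

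\begin{lemma}\label{complete}
There exist an open set $M\subset\R^n$, diffeomorphic to $\R^n$, and a complete metric $g_2$ on $M$ whose sectional curvatures lie between two negative constants, such that $M$ contains the disc $\{|x'|\le2,\ z=0\}$ and $g_2=g_1$ near this disc.
\end{lemma}

\begin{proof}
Take a thin tubular neighborhood of the disc $\{|x'|^2<17/2\}\subset B$ on which $g_1$ has negative curvature. On it let $\varrho$ be the squared length of the perpendicular to $B$. This is a smooth function comparable to $|z|^2$. It is convex by the second variation formula, in which the boundary term on $B$ vanishes because $B$ is totally geodesic.

At points of $B$, $\Hess\varrho$ is positive definite on the normal space, while $\Hess|x'|^2$ is positive definite on the tangent space by (a). Hence there are $L_0$ and $\delta_0>0$ such that
$$
\psi=|x'|^2+L\varrho
$$
has positive definite Hessian on $\mathcal N=\{|x'|^2<8,\ |z|<\delta_0\}$ when $L=L_0$. Since $\varrho$ is convex, the same is true for every $L\ge L_0$. Fix $L$ so large that $\{\psi\le6\}\cap\mathcal N$ is compact, and let $M$ be the component of $\{\psi<6\}\cap\mathcal N$ which contains the origin.

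Every critical point of $\psi$ is a nondegenerate minimum. It follows that $d\psi\ne0$ on $\partial M$. Since $M$ is connected and $\psi:M\to[0,6)$ is proper, it also follows that $\psi$ has just one critical point in $M$, and its gradient flow shows that $M$ is diffeomorphic to $\R^n$.

Let $\phi$ be a smooth concave nonincreasing function with $\phi=1$ on $(-\infty,5]$ and $\phi(6)=0$. Then $\phi>0$ on $(-\infty,6)$ and $\phi'(6)<0$, and $v=\phi(\psi)$ is concave. Put $g_2=v^{-2}g_1$. This metric equals $g_1$ where $\psi<5$. It is complete, since $v$ is bounded by a multiple of the $g_1$-distance to $\partial M$. If $X,Y$ are $g_1$-orthonormal, the curvatures of the plane they span are related by
$$
K_{g_2}=v^2K_{g_1}+v\bigl(\Hess v(X,X)+\Hess v(Y,Y)\bigr)-|\nabla v|^2,
$$
with the right side computed using $g_1$. The right side is continuous and negative on the compact set of all tangent planes over $\overline M$, which finishes the proof.
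\end{proof}

We can now compare $r$ with the function
$$
r_1=\dist_{g_2}(p,\cdot)-\ell,
$$
which is smooth away from $p$. Near $q$ we have $g_2=g_0$, both functions have unit gradient, $\gamma$ is a gradient line of both, and $r(\gamma(t))=r_1(\gamma(t))=t$.

We claim that their Hessians agree at $q$. By \eqref{g0} and \eqref{lk}, $\Hess r$ has eigenvalue $0$ on $N$, eigenvalue $\lambda$ on $e$, and eigenvalue $\kappa$ on the normal space of $B$. On the other hand, $\Hess r_1$ annihilates $N$ and sends $J(0)$ to $J'(0)$ whenever $J$ is a normal Jacobi field along $\gamma$ with $J(-\ell)=0$. By Lemma \ref{curv} the Jacobi equation splits into scalar equations in a parallel frame. Hence the eigenvalue on $e$ is $j'(0)/j(0)=\lambda$ by (c) and \eqref{j}, and the eigenvalue on the normal space of $B$ is $\kappa$ by \eqref{A}. This proves the claim.

Both Hessians solve the Riccati equation $S'+S^2+R(\cdot,\gamma')\gamma'=0$, so they agree along $\gamma$ near $q$. If $(t,y)$ are Fermi coordinates about $\gamma$, we conclude that for some $0<\eta<\ell/3$
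\begin{equation}\label{cubic}
r-r_1=O(|y|^3),\qquad -3\eta\le t\le\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\chi_1(t)$ be smooth, equal to $0$ for $t\le-2\eta$ and to $1$ for $t\ge-\eta$. On a neighborhood of $\gamma((-\ell,\eta))$ define
$$
\rho=r_1+\chi_1(t)(r-r_1),\qquad \beta=|d\rho|_{g_2}^2-1.
$$
The function $\beta$ vanishes unless $-2\eta\le t\le-\eta$. Since $\nabla r_1=\partial_t+O(|y|)$, \eqref{cubic} shows that $\beta=O(|y|^3)$. Choose $\chi_2\in C_0^\infty(\R^{n-1})$ equal to one near the origin, and set
$$
g=\bigl(1+\chi_2(y/\delta)\,\beta\bigr)\,g_2 .
$$
The tensor $g-g_2$ is supported in an $O(\delta)$-neighborhood of $\gamma([-2\eta,-\eta])$, and its $C^2$ norm is $O(\delta)$. We fix $\delta>0$ so small that this neighborhood misses $p$ and $\sigma$, and that the curvatures of $g$ still lie between two negative constants. Then $(M,g)$ is a Cartan--Hadamard manifold, and $g=g_0$ near $\sigma$.

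By construction $|d\rho|_g=1$ on a neighborhood of $\gamma((-\ell,\eta))$. The gradient lines of $\rho$ there are therefore unit speed geodesics, and $\gamma$ is one of them. Near $p$ we have $g=g_2$ and $\rho=r_1$, so these lines are the geodesics issuing from $p$. Consequently, if $\theta\in S_pM$ is close to $\theta_0=\gamma'(-\ell)$, then $\gamma_\theta$ follows $\nabla\rho$ until it crosses the hypersurface $x_1=1/3$ at a point $q_\theta$, and $q_\theta\to q$ as $\theta\to\theta_0$. Near $q$ we have $\rho=r$. By \eqref{eik}, the velocity of $\gamma_\theta$ at $q_\theta$ is a multiple of $x_2\partial_1-\frac23\partial_2$.

Now take
$$
E=\{(x',z):\ x'=o,\ |z|\le c\},
$$
and let $\Theta$ be an open neighborhood of $\theta_0$. The segment $\sigma$ is the $g$-geodesic from $o$ to $q$. So, if $c>0$ and $\Theta$ are small enough, the geodesic from any $x\in E$ to any $q_\theta$ with $\theta\in\Theta$ stays in the region where $g=g_0$. By Lemma \ref{model} it meets $\gamma_\theta$ orthogonally. In view of \eqref{foot}, $q_\theta$ is the point of $\gamma_\theta$ closest to $x$, for every $x\in E$.
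\end{proof}

\section{Lower bounds on the dimension of projections}

We now turn to the positive results.

\begin{theorem}\label{pos}
Let $M^n$, $n\ge2$, be a Cartan--Hadamard manifold and let $E\subset M^n$ be a Borel set.
\begin{itemize}
\item[(i)] For every $p$, \eqref{lower} holds for almost every $\theta\in S_pM$. If $\dim E>n-1$, then $|\pi_\theta(E)|>0$ for almost every $\theta\in S_pM$.
\item[(ii)] For every $p$ outside a set of Hausdorff dimension at most $n-1$, \eqref{M1} and \eqref{M2} hold for almost every $\theta\in S_pM$.
\item[(iii)] If the metric is real analytic, then for every $p$, \eqref{M1} and \eqref{M2} hold for almost every $\theta\in S_pM$.
\end{itemize}
\end{theorem}

By Theorem \ref{neg}, the number $n-2$ in \eqref{lower} cannot be lowered. Since symmetric spaces are analytic, part (iii) has the following consequence, which includes the complex and quaternionic hyperbolic spaces.

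\begin{corollary}
In a symmetric space of noncompact type, \eqref{M1} and \eqref{M2} hold for every Borel set $E$, every $p$, and almost every $\theta\in S_pM$.
\end{corollary}

For the proof we need a way of measuring transversality. Let $\pi_v:M^n\to\R$ be a smooth family of functions indexed by a manifold $\Lambda$. We define its {\it rank} at $(v,x)$ to be the rank at $x$ of the map
$$
\Phi_v(x)=\bigl(\pi_v(x),\,\nabla_v\pi_v(x)\bigr).
$$
This does not depend on the coordinates used on $\Lambda$. We shall apply the definition to the projections \eqref{proj}, with $\Lambda$ equal either to $S_pM$ or to the whole unit tangent bundle $SM$.

\begin{lemma}\label{rank}
If $\Lambda=S_pM$, the rank is at least $2$ everywhere, and it equals $n$ at $(v,x)$ whenever $x$ lies on $\gamma_v$. If $\Lambda=SM$, the rank equals $n$ everywhere.
\end{lemma}

\begin{proof}
Fix $v$ and $t\in\R$, and write $q=\gamma_v(t)$ and $N=\gamma_v'(t)$. By \eqref{foot}, the level set $\{\pi_v=t\}$ is $\exp_q(N^\perp)$, and $d\pi_v\ne0$ on it. The rank at $x=\exp_qw$, $w\in N^\perp$, is therefore one more than the rank at $w$ of
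$$
\Psi(w)=(\nabla_v\pi_v)(\exp_qw).
$$
Let $H_w$ be the Hessian at $q$ of $\frac12\dist(\cdot,\exp_qw)^2$. Consider a variation of $v$ which induces a normal Jacobi field $J$ along $\gamma_v$. Differentiating \eqref{foot} with $x$ fixed, we find that the corresponding component of $\Psi$ is
\begin{equation}\label{var}
\Psi_J(w)=\frac{\langle w,J'(t)\rangle-H_w(J(t),N)}{H_w(N,N)}.
\end{equation}

For a unit vector $e\in N^\perp$ put $m_e(s)=s/H_{se}(N,N)$. We claim that
\begin{equation}\label{mono}
m_e'(s)>0,\qquad s\ge0.
\end{equation}
Since $H_0$ is the metric, $m_e'(0)=1$. For $s>0$ let $Y_s$ be the Jacobi field along $u\mapsto\exp_q(ue)$ with $Y_s(0)=N$ and $Y_s(s)=0$. Then $1/m_e(s)=-\langle Y_s'(0),N\rangle$. The Jacobi field $Z=\partial_sY_s$ satisfies $Z(0)=0$ and $Z(s)=-Y_s'(s)$. As $\langle Z',Y_s\rangle-\langle Z,Y_s'\rangle$ is constant, we get
$$
\frac{d}{ds}\,\frac1{m_e(s)}=-\langle Z'(0),N\rangle=-|Y_s'(s)|^2<0,
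$$
which gives \eqref{mono}.

Suppose that $\Lambda=S_pM$, so that the available fields are the normal ones with $J(0)=0$. Given $e$, we can choose such a field for which $J(t)$ is a multiple of $e$ and $c=\langle e,J'(t)\rangle\ne0$. Indeed, if $t=0$ we take $J'(0)=e$. If $t\ne0$ we take $J(t)=e$, and then $c\ne0$ because $|J|^2$ is convex and vanishes at $0$. Since $H_{se}(e,\cdot)=\langle e,\cdot\rangle$, \eqref{var} becomes
$$
\Psi_J(se)=c\,m_e(s).
$$
By \eqref{mono}, $d\Psi(se)$ does not annihilate $e$. So $\Psi$ has rank at least one everywhere. At $w=0$ the vector $e$ is arbitrary, and hence $d\Psi(0)$ is injective. This proves the first assertion.

If $\Lambda=SM$, we may take $J(t)=0$ and let $J'(t)$ be any vector in $N^\perp$. By \eqref{var}, the components of $\Psi$ then include those of the map $w\mapsto w/H_w(N,N)$ from $N^\perp$ to itself. The Jacobian of this map at $se$ is $H_{se}(N,N)^{2-n}m_e'(s)$, which is not zero.
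\end{proof}

The next lemma combines Kaufman's argument \cite{K} with the slicing theorem of Marstrand and Mattila \cite[Theorem 10.10]{Mat2}. The latter says that if $0<k<n$, $n-k<s<n$, and $K\subset\R^n$ is compact with $0<\mathcal H^s(K)<\infty$, then almost every $k$-dimensional subspace has a translate which meets $K$ in a set of dimension $s-(n-k)$. We shall also use three standard facts (see \cite[Chapters 2 and 8]{Mat2}). A Borel set of dimension greater than $s>0$ contains a compact set of positive finite $\mathcal H^s$ measure, and it carries a compactly supported probability measure $\mu$ with finite energy
$$
I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y).
$$
A set which carries such a measure has dimension at least $s$. Finally, a finite Borel measure $\mu$ on $\R^d$ is absolutely continuous if $\liminf_{\delta\to0}\delta^{-d}\mu(\{y:|y-x|\le\delta\})$ is finite for $\mu$-almost every $x$.

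\begin{lemma}\label{local}
Suppose that a smooth family has rank at least $k\ge1$ at $(v_0,x_0)$. Then there are neighborhoods $\Lambda_0$ of $v_0$ and $W$ of $x_0$ with the following property. If $E\subset W$ is a Borel set and $\alpha=\dim E-(n-k)$, then for almost every $v\in\Lambda_0$ we have $\dim\pi_v(E)\ge\min\{1,\alpha\}$, and also $|\pi_v(E)|>0$ if $\alpha>1$.
\end{lemma}

\begin{proof}
We work in local coordinates and may assume that $\alpha>0$. Let $D=d\Phi_{v_0}(x_0)$. There are $c>0$ and a nonempty open set $\mathcal V$ of $k$-dimensional subspaces such that $|D\xi|\ge2c|\xi|$ whenever $\xi\in V\in\mathcal V$. Take $\Lambda_0$ to be a cube and $W$ a ball, so small that $\|d\Phi_v(x)-D\|\le c$ on $\Lambda_0\times W$. Then
\begin{equation}\label{trans}
|\Phi_v(x)-\Phi_v(y)|\ge c|x-y|\quad\text{if } v\in\Lambda_0,\ \ x,y\in W,\ \ x-y\in V\in\mathcal V.
\end{equation}

Let $0<s<\alpha$. By the slicing theorem, which is not needed if $k=n$, there is a probability measure $\mu$ with $I_s(\mu)<\infty$ whose support is compact and lies in the intersection of $E$ with a translate of some $V\in\mathcal V$. For distinct $x,y$ in this support, consider
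$$
u(v)=\frac{\pi_v(x)-\pi_v(y)}{|x-y|}.
$$
These functions are uniformly bounded in $C^2(\Lambda_0)$, and $|u|+|\nabla u|\ge c$ by \eqref{trans}. We can therefore divide $\Lambda_0$ into a fixed number of cubes, on each of which either $u$ or one of its first partial derivatives is bounded away from zero by a fixed constant. By Fubini's theorem,
\begin{equation}\label{sub}
|\{v\in\Lambda_0:\ |\pi_v(x)-\pi_v(y)|\le\delta\}|\le C\delta/|x-y|,\qquad \delta>0.
\end{equation}

Let $\mu_v$ be the image of $\mu$ under $\pi_v$. If $s<1$, \eqref{sub} gives $\int_{\Lambda_0}I_s(\mu_v)\,dv\le C_sI_s(\mu)$. So $\dim\pi_v(E)\ge s$ for almost every $v$, and we let $s$ increase to $\min\{1,\alpha\}$. If $\alpha>1$ we take $s=1$. Then \eqref{sub} and Fatou's lemma give
$$
\int_{\Lambda_0}\int\liminf_{\delta\to0}\,\delta^{-1}\mu_v([t-\delta,t+\delta])\,d\mu_v(t)\,dv\le CI_1(\mu).
$$
Thus for almost every $v$ the measure $\mu_v$ is absolutely continuous, and hence $|\pi_v(E)|>0$.
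\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The projections are smooth, so the upper bound in \eqref{M1} always holds, and we may assume that $\dim E>0$. Given $0<b<\dim E$, there is a point $x_0$ each of whose neighborhoods meets $E$ in a set of dimension greater than $b$. Otherwise a countable covering would give $\dim E\le b$.

Suppose that the rank at $(v,x_0)$ is at least $k$ for almost every $v\in\Lambda$. We can cover the set of these $v$ by countably many neighborhoods $\Lambda_0$ from Lemma \ref{local}, and apply the lemma to the corresponding sets $E\cap W$. For almost every $v\in\Lambda$ this gives
\begin{equation}\label{global}
\dim\pi_v(E)\ge\min\{1,b-(n-k)\},\quad\text{and}\quad |\pi_v(E)|>0\ \text{ if } b-(n-k)>1.
\end{equation}
By Lemma \ref{rank} we can always take $\Lambda=S_pM$ and $k=2$. Letting $b$ increase to $\dim E$ along a sequence, we obtain (i).

If the metric is analytic, the set of $\theta\in S_pM$ where the rank at $(\theta,x_0)$ is less than $n$ is locally the zero set of an analytic determinant. By Lemma \ref{rank} it omits any $\theta$ for which $\gamma_\theta$ passes through $x_0$. Since $S_pM$ is connected, this set has measure zero. Hence \eqref{global} holds with $k=n$, which proves (iii).

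For (ii) we use \eqref{global} with $\Lambda=SM$ and $k=n$. It shows that the set of $v\in SM$ for which \eqref{M1} or \eqref{M2} fails is contained in a Borel set $\mathcal Z$ of measure zero. The set of such $v$ is invariant under the geodesic flow $G_t$, since $\pi_{G_tv}=\pi_v-t$. So every $p$ for which the conclusion of (ii) fails belongs to the Borel set
$$
\mathcal P=\bigl\{p:\ |\{(\theta,t)\in S_pM\times[0,1]:\ G_t\theta\in\mathcal Z\}|>0\bigr\}.
$$
Suppose that $\dim\mathcal P>n-1$. Then $\mathcal P$ carries a compactly supported probability measure $\nu$ with $I_{n-1}(\nu)<\infty$. Let $\tilde\nu$ be the measure on $SM$ which is the image of $d\nu(p)\,d\theta\,dt$ under $(p,\theta,t)\mapsto G_t\theta$, $0\le t\le1$. By the definition of $\mathcal P$ we have $\tilde\nu(\mathcal Z)>0$. We shall reach a contradiction by showing that $\tilde\nu$ is absolutely continuous.

Fix distinct $p,p'$ in the support of $\nu$, and suppose that $G_t\theta$ and $G_{t'}\theta'$ are within $\delta$ of each other, where $\theta\in S_pM$ and $\theta'\in S_{p'}M$. Then $\gamma_\theta(t-t')$ is within $C\delta$ of $p'$. This confines $\theta$ to a set of measure at most $C(\delta/\dist(p,p'))^{n-1}$. Once $(\theta,t)$ is given, $(\theta',t')$ is confined to a set of measure at most $C\delta^n$, because $(\theta',t')\mapsto G_{t'}\theta'$ is a smooth embedding of $S_{p'}M\times[0,1]$, uniformly in $p'$. Therefore
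$$
(\tilde\nu\times\tilde\nu)\bigl(\{(v,v'):\ \dist(v,v')\le\delta\}\bigr)\le C\delta^{2n-1}I_{n-1}(\nu).
$$
Since $SM$ has dimension $2n-1$, Fatou's lemma shows that $\tilde\nu$ has finite lower density $\tilde\nu$-almost everywhere. It is therefore absolutely continuous, and (ii) follows.
\end{proof}

\noindent{\bf Remark.} The set $\Theta$ in Theorem \ref{neg} cannot be dense in $S_pM$. If $E$ is compact, there is a point $x_0$ all of whose neighborhoods meet $E$ in a set of dimension $\dim E$. By Lemmas \ref{rank} and \ref{local}, \eqref{M1} and \eqref{M2} then hold for almost every $\theta$ near the direction of a geodesic through $p$ and $x_0$. Analyticity propagates the transversality from these directions to almost all others. Theorem \ref{neg} shows that negative curvature alone does not.

\end{document}
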